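# The realization problem for mapping classes of nilmanifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We ask whether the outer automorphism group of the fundamental group of a nilmanifold has a finite-index subgroup that is realized by homeomorphisms. This holds for tori. We show that it fails in general, already for the Kodaira–Thurston manifold. For two-step nilmanifolds we give a necessary and sufficient linear-algebraic condition. In arbitrary step we answer the question for all nilmanifolds with a two-dimensional abelian factor, and for the nilpotent quotients of free groups of rank at least 4 and of surface groups of genus at least 4. The proofs compare a given action with the action by automorphisms and study the difference as a cocycle with values in the Mal'cev completion.

## 1 Introduction

Let $N$ be a simply connected nilpotent Lie group with Lie algebra $\mathfrak n$, let $\Gamma$ be a lattice in $N$, and let $X=\Gamma\backslash N$. Write $N_1=N$ and $N_{i+1}=[N,N_i]$. Let $Z$ be the center of $N$, with Lie algebra $\mathfrak z$, and let $V=N/N_2=H_1(X;\mathbb R)$.

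A subgroup $\Delta\le \mathrm{Out}(\Gamma)$ is *realizable* if the projection $\mathrm{Homeo}(X)\to\mathrm{Out}(\Gamma)$ has a homomorphic section over $\Delta$. It is *virtually realizable* if one of its finite-index subgroups is realizable. It is *unipotent* if it acts on $V$ by unipotent matrices.

The group $\mathrm{Aut}(\Gamma)$ acts on $X$ by diffeomorphisms. Inner automorphisms act by right translations, which are isotopic to the identity but usually not equal to it. Thus $\mathrm{Out}(\Gamma)$ embeds in the smooth and topological mapping class groups of $X$. If it is not virtually realizable, then no finite-index subgroup of either mapping class group lifts to homeomorphisms.

Deciding which groups of mapping classes lift is the generalized Nielsen realization problem; Mann and Tshishiku [15] survey it. For surfaces of large genus, Morita [18] proved that no finite-index subgroup of the mapping class group lifts to diffeomorphisms, and Markovic [17] proved that the full group does not lift to homeomorphisms. Block and Weinberger [3] found counterexamples for finite groups on high-dimensional aspherical manifolds. On a torus, the linear action realizes all of $\mathrm{GL}_n(\mathbb Z)$. On nilmanifolds, finite groups are handled by the Seifert construction of Lee and Raymond [14]. We know of no earlier treatment of the problem for infinite groups on nilmanifolds.

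Our first theorem settles the two-step case. Let $\mathbf A$ be the Zariski closure of $\mathrm{Aut}(\Gamma)$ in $\mathrm{GL}(\mathfrak n)$, and let $\mathfrak u$ be the Lie algebra of its unipotent radical. Then $\mathrm{ad}\,\mathfrak n$ is an ideal of $\mathfrak u$.

**Main Theorem 1.** *Suppose $N_3=1$. The following are equivalent.*

- *(a) $\mathrm{Out}(\Gamma)$ is virtually realizable.*
- *(b) Every unipotent subgroup of $\mathrm{Out}(\Gamma)$ is virtually realizable.*
- *(c) The ideal $\mathrm{ad}\,\mathfrak n$ has a complementary subalgebra in $\mathfrak u$.*
- *(d) The map $\mathrm{Aut}(\Gamma)\to\mathrm{Out}(\Gamma)$ splits over a finite-index subgroup.*

The second theorem has no restriction on the step.

**Main Theorem 2.** *Suppose $\mathfrak n$ is nonabelian and has an abelian direct factor of dimension $2$. Then $\mathrm{Out}(\Gamma)$ has a polycyclic subgroup that is not virtually realizable. If $N_3=1$, a factor of dimension $1$ suffices.*

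*In particular, for any nilmanifold $Y$, the group $\mathrm{Out}(\pi_1(Y\times T^2))$ is virtually realizable if and only if $Y$ is a torus.*

For examples without abelian factors we need a finer obstruction. A map of a nilmanifold is *affine* if it is covered by an automorphism followed by a translation.

**Main Theorem 3.** *Let a finitely generated nilpotent group $U$ act on $X$ by homeomorphisms, unipotently on $V$. Then $U$ acts by affine maps on $\Gamma\backslash N/N_3$, inducing the same outer action on $\Gamma/(\Gamma\cap N_3)$.*

**Main Theorem 4.** *Let $F$ be a free group of rank at least $4$, or the fundamental group of a closed orientable surface of genus at least $4$. Let $\Gamma$ be the largest quotient of $F$ that is nilpotent of class $c$. Then $\mathrm{Out}(\Gamma)$ is virtually realizable if and only if $c\le2$. For $c\geq 3$, the image of $\mathrm{Out}(F)$ is already not virtually realizable.*

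Finally, we identify the first dimension in which realization fails.

**Main Corollary 5.** *The Kodaira–Thurston $4$-manifold has commuting smooth mapping classes $\alpha,\beta$ such that, whenever $mn\neq0$, no two commuting homeomorphisms are homotopic to $\alpha^n$ and $\beta^m$. For every nilmanifold of dimension at most $3$, the group $\mathrm{Out}(\Gamma)$ is virtually realizable.*

**Remark.** The techniques have the following sources. The displacement cocycle of Section 3 is standard in rigidity theory; see Margulis and Qian [16]. Obstructing flatness with an invariant measure goes back to Hirsch and Thurston [8]. Obstructing actions by distortion is an idea of Polterovich [20] and Franks and Handel [6]. In Main Theorem 3 we combine vanishing of reduced cohomology with continuity of cup products. This mechanism comes from work of Shalom [24] and Sauer [22] on quasi-isometries, and is closely related to the theorem of Antonelli and Young [1] on ergodic maps. For surface groups, non-splitting theorems of an algebraic nature are due to Hain [7] and to Chen and Salter [5]. Those results do not address actions on nilmanifolds.

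Section 2 collects the facts about automorphisms that we need. Section 3 constructs the obstructions and proves Main Theorem 3. Section 4 proves Main Theorems 1 and 2 and Main Corollary 5, and Section 5 proves Main Theorem 4.

## 2 Preliminaries about automorphisms

### 2.1 Rational structures

The following two theorems are classical; see [21, Chapter II] and [23, Chapter 6].

**Theorem 2.1 (Mal'cev).** *Every homomorphism from $\Gamma$ to a simply connected nilpotent Lie group extends uniquely to $N$. The $\mathbb Q$-span $\mathfrak n_{\mathbb Q}$ of $\log\Gamma$ is a rational form of $\mathfrak n$, and every element of $\mathfrak n_{\mathbb Q}$ has a positive integer multiple in $\log\Gamma$.*

**Theorem 2.2.** *For every lattice $L\subset\mathfrak n_{\mathbb Q}$, the group $\mathrm{Aut}(\Gamma)$ is commensurable with the stabilizer of $L$ in $\mathrm{Aut}(\mathfrak n)$.*

We identify automorphisms of $\Gamma$ with their extensions to $N$ and $\mathfrak n$. We use three consequences.

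1. An automorphism of $\mathfrak n$ that preserves a lattice in $\mathfrak n_{\mathbb Q}$ has a positive power in $\mathrm{Aut}(\Gamma)$. This applies to every rational unipotent automorphism.
2. If $\mathbf H$ is a unipotent $\mathbb Q$-subgroup of $\mathrm{Aut}(\mathfrak n)$, then $\mathrm{Aut}(\Gamma)\cap\mathbf H$ is a lattice in $\mathbf H(\mathbb R)$.
3. A subgroup of $\mathrm{Aut}(\Gamma)$ that is unipotent on $V$ is unipotent on $\mathfrak n$. It is therefore finitely generated, torsion-free and nilpotent.

### 2.2 Inner automorphisms as products of commutators

Suppose $\mathfrak n$ is nonabelian and has an abelian direct factor of dimension $d$. Then $\mathfrak z/(\mathfrak z\cap[\mathfrak n,\mathfrak n])$ has dimension at least $d$. So there is a rational decomposition $\mathfrak n=\mathfrak m\oplus\mathfrak a$ with $\mathfrak a\subset\mathfrak z$, $\dim\mathfrak a=d$ and $[\mathfrak n,\mathfrak n]\subset\mathfrak m$.

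Choose $y\in\log\Gamma$ in the second center of $\mathfrak n$ but not in $\mathfrak z$. The image of $\mathrm{ad}\,y$ lies in $\mathfrak z\cap[\mathfrak n,\mathfrak n]$. Its kernel contains $\mathfrak z+[\mathfrak n,\mathfrak n]$, by the Jacobi identity. Taking a rational basis $z_1,\dots,z_r$ of the image, we write
$$\mathrm{ad}\,y=\sum_i\theta_i\otimes z_i ,$$
where the $\theta_i$ are rational functionals that vanish on $\mathfrak z+[\mathfrak n,\mathfrak n]$.

For $a\in\mathfrak a$, and for $\lambda\in\mathfrak a^*$ extended by zero on $\mathfrak m$, define
$$P_i(a)=1+\theta_i\otimes a,\qquad Q_i(\lambda)=1+\lambda\otimes z_i .$$
Extend each $A\in\mathrm{GL}(\mathfrak a)$ by the identity on $\mathfrak m$. Each of these maps differs from the identity by a map that has central image and kills $[\mathfrak n,\mathfrak n]$. They are therefore automorphisms of $\mathfrak n$, acting trivially on $\mathfrak n/\mathfrak z$.

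**Lemma 2.3.** *With the convention $[g,h]=ghg^{-1}h^{-1}$, we have*
$$\prod_{i=1}^r\big[Q_i(\lambda),\,AP_i(a)A^{-1}\big]=\mathrm{Ad}\exp\big(\lambda(Aa)\,y\big).$$

*Proof.* Since $\theta_i\circ A=\theta_i$, we have $AP_i(a)A^{-1}=P_i(Aa)$. Put $p=\theta_i\otimes Aa$ and $q=\lambda\otimes z_i$. Then $p^2=q^2=pq=0$, so
$$[1+q,1+p]=1+qp=1+\lambda(Aa)\,\theta_i\otimes z_i .$$
Since $\theta_i(z_j)=0$ for all $i,j$, the product of these maps is $1+\lambda(Aa)\,\mathrm{ad}\,y$. This is the right side, because $(\mathrm{ad}\,y)^2=0$. ∎

## 3 The main construction

### 3.1 The displacement cocycle

Let a group $\Delta$ act on $X$ by homeomorphisms. Let $E$ be the group of pairs consisting of an element of $\Delta$ and a lift of its homeomorphism to $N$. There is an exact sequence
$$1\to\Gamma\to E\to\Delta\to1,$$
and $E$ acts on $N$, with $\Gamma$ acting by left translations. For $e\in E$, let $e_*\in\mathrm{Aut}(\Gamma)$ be conjugation by $e$. Thus $e(\gamma x)=e_*(\gamma)e(x)$.

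**Definition 3.1.** The *displacement* of $e\in E$ at $x\in N$ is
$$D(e,x)=e_*(x)^{-1}e(x)\in N .$$

**Lemma 3.2.** *The function $D(e,\cdot)$ descends to a continuous function on $X$. For $e,f\in E$ and $\gamma\in\Gamma$,*
$$D(ef,x)=e_*\big(D(f,x)\big)\,D(e,fx),\qquad D(\gamma e,x)=\gamma D(e,x). \tag{3.1}$$
*In particular $D(\gamma,x)=\gamma$.*

*Proof.* Replacing $x$ by $\gamma x$ multiplies both $e_*(x)$ and $e(x)$ on the left by $e_*(\gamma)$, so $D$ is unchanged. The first identity is
$$e_*f_*(x)^{-1}\,e(fx)=e_*\big(f_*(x)^{-1}f(x)\big)\cdot e_*(fx)^{-1}e(fx).$$
The second is $(\gamma e_*(x)\gamma^{-1})^{-1}\gamma e(x)=\gamma e_*(x)^{-1}e(x)$. ∎

Suppose the action realizes a subgroup $\Delta\le\mathrm{Out}(\Gamma)$, and let $\tilde\Delta$ be the preimage of $\Delta$ in $\mathrm{Aut}(\Gamma)$. The map $e\mapsto e_*$ sends $E$ onto $\tilde\Delta$. Its kernel is $\Gamma\cap Z$, because $\Delta$ injects into $\mathrm{Out}(\Gamma)$. By (3.1), the class of $D(e,x)$ in $N/Z$ depends only on $e_*$ and $x$.

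### 3.2 The average displacement

Suppose $\Delta$ preserves a Borel probability measure $\mu$ on $X$. Such a measure exists whenever $\Delta$ is amenable. Define
$$k_\mu(e)=\int_X\big(D(e,x)\bmod N_2\big)\,d\mu(x)\in V .$$
Integrating (3.1) gives the following.

**Lemma 3.3.** *We have $k_\mu(ef)=k_\mu(e)+e_*k_\mu(f)$, and the restriction of $k_\mu$ to $\Gamma$ is the projection $\Gamma\to V$.*

Modulo $N_3$, the identity (3.1) has a quadratic term, so it cannot simply be integrated. The next lemma lets us remove that term.

**Lemma 3.4.** *Let $U$ be a finitely generated nilpotent group acting unipotently on $V$ and orthogonally on a real Hilbert space $\mathcal H$, with $\mathcal H^U=0$. Then every $1$-cocycle $U\to V\otimes\mathcal H$ is a pointwise limit of coboundaries.*

*Proof.* Choose a central series $1=U_0<\dots<U_s=U$ with $U_i=\langle U_{i-1},t_i\rangle$. Let $\mathcal H_i$ be the orthogonal complement of $\mathcal H^{U_i}$ in $\mathcal H^{U_{i-1}}$. These subspaces are $U$-invariant and their sum is $\mathcal H$. On $\mathcal H_i$, the operator $t_i$ commutes with $U$ and fixes no nonzero vector.

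Let $\mathcal H_{i,m}\subset\mathcal H_i$ be the spectral subspace of $(t_i-1)^*(t_i-1)$ for the interval $[1/m,\infty)$. It is $U$-invariant, and $t_i-1$ is invertible on it. The orthogonal projections onto $\bigoplus_i\mathcal H_{i,m}$ commute with $U$ and converge strongly to the identity as $m\to\infty$. It therefore suffices to show that $H^1(U;V\otimes\mathcal H_{i,m})=0$. The module $V$ has an invariant flag with trivial quotients, so by the long exact sequence it suffices to show that $H^1(U;\mathcal H_{i,m})=0$.

Let $c$ be a cocycle with values in $\mathcal H_{i,m}$. Suppose $c$ vanishes on $U_{j-1}$ for some $j\le i$, as it does for $j=1$. Since $t_j$ is central modulo $U_{j-1}$, we have $c(t_ju)=c(ut_j)$, that is,
$$(t_j-1)c(u)=(u-1)c(t_j)\qquad(u\in U).$$
If $j<i$, the left side is zero. Taking $u=t_i$ gives $c(t_j)=0$, so $c$ vanishes on $U_j$. By induction we reach $j=i$, where the identity says that $c(u)=(u-1)(t_i-1)^{-1}c(t_i)$. ∎

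### 3.3 Lifting the average to the two-step quotient

**Proposition 3.5.** *Let $U$ act as in Main Theorem 3, let $E$ be its group of lifts, and let $\mu$ be an ergodic invariant probability measure. Then $k_\mu$ lifts to a map $K\colon E\to N/N_3$ such that*
$$K(ef)=e_*\big(K(f)\big)K(e),\qquad K(\gamma e)=\gamma K(e)\qquad(e,f\in E,\ \gamma\in\Gamma).$$

*Proof.* We work modulo $N_3$ and identify $N/N_3$ with its Lie algebra, so that $ab=a+b+\frac12[a,b]$. Put $W=N_2/N_3$. The group $U$ acts on $V$ and $W$, and the bracket $V\times V\to W$ is equivariant. Throughout, $u$ and $v$ denote the images in $U$ of $e$ and $f$. For a function $w\colon U\to W$, write
$$\delta w(u,v)=u\,w(v)-w(uv)+w(u).$$

By making choices on coset representatives, we find a lift $K_0$ of $k_\mu$ with $K_0(\gamma e)=\gamma K_0(e)$. Define
$$B(u,x)=K_0(e)^{-1}D(e,x),\qquad \rho_u(a)=K_0(e)^{-1}e_*(a)K_0(e).$$
Both depend on $e$ only through $u$. The automorphism $\rho_u$ induces the action of $u$ on $V$ and on $W$. Substituting in (3.1) gives
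$$B(uv,x)=o(u,v)\;\rho_u\big(B(v,x)\big)\;B(u,vx), \tag{3.2}$$
where
$$o(u,v)=K_0(ef)^{-1}e_*\big(K_0(f)\big)K_0(e).$$
This element lies in $W$ by Lemma 3.3, and (3.2) shows that it depends only on $u$ and $v$. Replacing $K_0(e)$ by $K_0(e)w(u)$, with $w(u)\in W$, changes $o$ to $o+\delta w$. So we must prove that $o$ is a coboundary.

Let $b(u,x)\in V$ be the image of $B(u,x)$. It has mean zero, so $\bar B(u)=\int B(u,x)\,d\mu$ lies in $W$. Integrating (3.2) gives
$$o=-\delta\bar B-q,\qquad q(u,v)=\tfrac12\int\big[u\,b(v,x),\,b(u,vx)\big]\,d\mu(x).$$
It remains to prove that $q$ is a coboundary.

Let $M$ be the space of square-integrable functions $X\to V$ of mean zero, with the action $(u\varphi)(x)=u\,\varphi(u^{-1}x)$. Put $c(u)(x)=b(u,u^{-1}x)$. Reducing (3.2) modulo $W$ shows that $c(uv)=c(u)+u\,c(v)$. The pairing
$$\langle\varphi,\psi\rangle=\tfrac12\int[\varphi,\psi]\,d\mu\in W$$
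is continuous and equivariant. Changing variables by $uv$ gives $q(u,v)=\langle u\,c(v),c(u)\rangle$.

By ergodicity, Lemma 3.4 applies to $M$. So there are $\varphi_m\in M$ with $u\varphi_m-\varphi_m\to c(u)$ for every $u$. Set $w_m(u)=\langle c(u),\varphi_m\rangle$. Then
$$\delta w_m(u,v)=\langle u\,c(v),\,u\varphi_m-\varphi_m\rangle\longrightarrow q(u,v).$$

In coordinates on $W$, the equation $\delta w=q$ is a system of real linear equations, each involving finitely many unknowns. Such a system is solvable exactly when every finite linear relation among the left sides also holds among the right sides. This condition passes to pointwise limits. It holds for each $\delta w_m$, so it holds for $q$. ∎

*Proof of Main Theorem 3.* Since $U$ is amenable, it has an ergodic invariant probability measure. Take $K$ from Proposition 3.5. Its first identity gives $K(1)=1$ and shows that $x\mapsto e_*(x)K(e)$ is an affine action of $E$ on $N/N_3$. Its second identity shows that $\gamma\in\Gamma$ acts by $x\mapsto\gamma x$. The action therefore descends to the required action of $U$. ∎

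## 4 Two-step groups and abelian factors

### 4.1 The two-step criterion

When $N_3=1$ we have $N_2\subset Z$, so $N/Z$ is a quotient of $V$. Reducing $k_\mu$ modulo $Z$ and using the last paragraph of Section 3.1 gives the following.

**Lemma 4.1.** *Suppose $N_3=1$, and let $\Delta\le\mathrm{Out}(\Gamma)$ be amenable and realizable. Then there is a crossed homomorphism $k\colon\tilde\Delta\to N/Z$ with $k(\mathrm{Ad}\,\gamma)=\gamma Z$ for all $\gamma\in\Gamma$.*

*Proof of Main Theorem 1.* Condition (d) implies (a) because $\mathrm{Aut}(\Gamma)$ acts on $X$. Condition (a) implies (b) by restriction.

Let $\mathbf U$ be the unipotent radical of $\mathbf A$, and let $\mathbf I\le\mathbf U$ be the Zariski closure of $\mathrm{Inn}(\Gamma)$. All three groups are defined over $\mathbb Q$. The group $\mathbf I(\mathbb R)=\mathrm{Ad}(N)\cong N/Z$ is abelian, with Lie algebra $\mathfrak i=\mathrm{ad}\,\mathfrak n$.

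*(b) implies (c).* The image of $\mathrm{Aut}(\Gamma)\cap\mathbf U$ in $\mathrm{Out}(\Gamma)$ is unipotent, so it has a realizable subgroup $\Delta$ of finite index. Then $\tilde\Delta$ is a lattice in $\mathbf U(\mathbb R)$. Take $k$ from Lemma 4.1 and set
$$\pi(\alpha)=\mathrm{Ad}\big(k(\alpha)\big)^{-1}\alpha .$$
Since $k$ is a crossed homomorphism and $\mathbf I$ is abelian, $\pi\colon\tilde\Delta\to\mathbf U(\mathbb R)$ is a homomorphism. It kills $\mathrm{Inn}(\Gamma)$ and agrees with the inclusion modulo $\mathbf I(\mathbb R)$.

By Theorem 2.1, $\pi$ extends to an endomorphism of $\mathbf U(\mathbb R)$. By uniqueness of extensions, this endomorphism kills $\mathbf I(\mathbb R)$ and induces the identity on the quotient. The Lie algebra of its image is a complement to $\mathfrak i$.

*(c) implies (d).* Consider the linear maps $\kappa\colon\mathfrak u\to\mathfrak i$ satisfying
$$\kappa|_{\mathfrak i}=\mathrm{id},\qquad \kappa[a,b]=[\kappa a,b]+[a,\kappa b]. \tag{4.1}$$
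Since $\mathfrak i$ is an abelian ideal, these are exactly the projections along complementary subalgebras. They form an affine space defined over $\mathbb Q$. This space is nonempty by (c), so it has a rational point.

Choose a Levi decomposition $\mathbf A=\mathbf U\rtimes\mathbf L$ over $\mathbb Q$ [19]. The reductive group $\mathbf L$ acts on this affine space, and complete reducibility gives a rational fixed point $\kappa$. Then $\mathbf S=\exp(\ker\kappa)\rtimes\mathbf L$ is a $\mathbb Q$-subgroup with $\mathbf A=\mathbf I\rtimes\mathbf S$.

In such a semidirect product, the product of arithmetic subgroups of the factors has finite index in an arithmetic subgroup of the whole [4]. By Theorem 2.2, the group $\mathrm{Inn}(\Gamma)\cdot(\mathrm{Aut}(\Gamma)\cap\mathbf S)$ therefore has finite index in $\mathrm{Aut}(\Gamma)$. So $\mathrm{Aut}(\Gamma)\cap\mathbf S$ maps isomorphically onto a finite-index subgroup of $\mathrm{Out}(\Gamma)$. ∎

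*Proof of Main Corollary 5.* The fundamental group of the Kodaira–Thurston manifold is generated by $x,y,z,w$, with $[x,y]=z$ and with $z,w$ central. Let $\alpha$ send $x$ to $xw$, and let $\beta$ send $w$ to $wz$, each fixing the other generators.

The commutator $[\beta^m,\alpha^n]$ sends $x$ to $xz^{mn}$ and fixes $y,z,w$. It is therefore $\mathrm{Ad}(y^{-mn})$, and the mapping classes of $\alpha$ and $\beta$ commute. They generate a copy of $\mathbb Z^2$ in $\mathrm{Out}(\Gamma)$, as one sees from the images of $w$ and of $x$ modulo $z$.

Commuting representatives of $\alpha^n$ and $\beta^m$ would realize the subgroup that these classes generate. Both automorphisms act trivially on $N/Z$, so the map $k$ of Lemma 4.1 would vanish on their commutator. But its value there is $y^{-mn}Z$, which is nontrivial.

In dimension at most $3$, the algebra $\mathfrak n$ is abelian or Heisenberg. In both cases $\mathfrak u=\mathrm{ad}\,\mathfrak n$, so condition (c) holds. ∎

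### 4.2 Abelian factors

*Proof of Main Theorem 2.* Use the notation of Section 2.2 with $d=2$, and identify the rational points of $\mathfrak a$ with $\mathbb Q^2$. Let $A$ be a positive power of $\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$. Let $a$ and $\lambda$ be positive integer multiples of the first basis vector and the first coordinate functional. Choose these so that $A$ and all the $P_i(a)$ and $Q_i(\lambda)$ lie in $\mathrm{Aut}(\Gamma)$, and let $H$ be the group they generate.

The group $H$ preserves the flag
$$0\subset\mathfrak z\cap[\mathfrak n,\mathfrak n]\subset(\mathfrak z\cap[\mathfrak n,\mathfrak n])\oplus\mathfrak a\subset\mathfrak n .$$
It acts trivially on the first and last quotients, and cyclically on the middle one. So $H$ is solvable. Since it preserves a lattice, it is polycyclic [23, Chapter 2].

Suppose a finite-index subgroup $\Delta$ of the image of $H$ is realized. Replacing the generators by positive powers, we may assume that they lie in $\tilde\Delta$. The integers $t_j=\lambda(A^ja)$ satisfy $t_j\ge2^j$. By Lemma 2.3, the automorphism $\mathrm{Ad}\exp(t_jy)$ is a word of length $O(j)$ in the generators.

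The generators act trivially on $N/Z$. By (3.1), the displacement modulo $Z$ of a word of length $\ell$ is a product of $\ell$ displacements of generators and their inverses. Since $X$ is compact, these factors lie in a fixed compact subset of $N/Z$. By the Baker–Campbell–Hausdorff formula, the logarithm of the product has norm bounded by a polynomial in $\ell$.

On the other hand, $\exp(t_jy)\in\Gamma$, so its displacement is $\exp(t_jy)$. Since $y\notin\mathfrak z$, its logarithm modulo $\mathfrak z$ has norm at least a positive constant times $2^j$. This is a contradiction.

Now suppose $N_3=1$ and $d=1$. Let $H$ be generated by the $P_i(a)$ and $Q_i(\lambda)$ alone, and again pass to powers lying in $\tilde\Delta$. The map $k$ of Lemma 4.1 is a homomorphism on the group they generate. By Lemma 2.3 it vanishes on $\mathrm{Ad}\exp(\lambda(a)y)$, which contradicts $y\notin\mathfrak z$.

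The last assertion follows because $\mathrm{GL}_n(\mathbb Z)$ acts on $T^n$. ∎

## 5 Quotients of free groups and surface groups

Let $F$ and $\Gamma$ be as in Main Theorem 4. Let $\mathcal A=\mathrm{Aut}(F)$, and let $\mathcal T$ be the kernel of its action on $V$. Write $G=\mathrm{SL}(V)$ in the free case. In the surface case, write $G=\mathrm{Sp}(V)$ and let $\omega\in\Lambda^2V$ be the symplectic element. The image of $\mathcal A$ in $\mathrm{GL}(V)$ contains $G(\mathbb Z)$. We use the following known facts.

**(F1)** The group $\Gamma$ is torsion-free, and its center is the last nontrivial term of its lower central series. For $c\ge2$, the space $W=N_2/N_3$ is $\Lambda^2V$ in the free case and $\Lambda^2V/\mathbb R\omega$ in the surface case. For free groups this is classical. For surface groups it follows from Labute's description of the associated graded Lie algebra [13] and the triviality of its center [2].

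**(F2)** The Johnson homomorphism identifies $H_1(\mathcal T;\mathbb R)$, equivariantly for $G(\mathbb Z)$, with $\mathrm{Hom}(V,\Lambda^2V)$ in the free case [12] and with $\Lambda^3V$ in the surface case [10].

In both cases $V$ occurs exactly once in this $G$-module. So the $G$-equivariant maps $H_1(\mathcal T;\mathbb R)\to V$ are the multiples of the contraction. Let $\chi\colon\mathcal T\to V$ be the resulting homomorphism.

**Lemma 5.1.** *There are commuting $\alpha,\beta\in\mathcal T$ and elements $x,y\in F$ such that*

1. *$\chi(\alpha)$ and $\chi(\beta)$ are nonzero multiples of $[x]$ and $[y]$, respectively;*
2. *$\alpha(y)=y$ and $\beta(x)=x$;*
3. *$[x]\wedge[y]$ has nonzero image in $W$.*

*Proof.* In the free case, take a basis $x_1,\dots,x_n$. Let $\alpha$ conjugate $x_1$ by $x_2$, and let $\beta$ conjugate $x_3$ by $x_4$, each fixing the other basis elements. Take $x=x_2$ and $y=x_4$.

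In the surface case, choose disjoint subsurfaces $R_1,R_2$, each of genus one with two boundary components, whose complement is connected and contains the basepoint. This is possible in genus at least $4$. Let $\alpha$ and $\beta$ be the bounding pair maps of $\partial R_1$ and $\partial R_2$. Let $x$ and $y$ be based loops in the complement that go once around a boundary component of $R_1$ and of $R_2$, respectively.

Property 2 is immediate. Johnson's formula [9] gives $\pm a\wedge b\wedge[x]$ for the image of $\alpha$, where $a,b$ is a symplectic pair in $R_1$. Its contraction is a nonzero multiple of $[x]$, and likewise for $\beta$. Finally, $[x]$ and $[y]$ are independent, and $\omega$ is not decomposable. This gives property 3. ∎

*Proof of Main Theorem 4.* For $c=1$, the manifold $X$ is a torus. For $c=2$, the image of $\mathbf A$ in $\mathrm{GL}(V)$ has identity component $G$, which is reductive. So $\mathfrak u$ lies in the abelian algebra $\mathrm{Hom}(V,W)$, and Main Theorem 1 applies.

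Let $c\ge3$, and suppose that a finite-index subgroup $\Delta$ of the image of $\mathcal A$ in $\mathrm{Out}(\Gamma)$ is realized. Let $\mathcal T'$ consist of the elements of $\mathcal T$ that map into $\Delta$. It contains $\mathrm{Inn}(F)$. Its image $U$ is a normal unipotent subgroup of $\Delta$. Let $E_U\le E$ be the group of lifts of $U$.

*Step 1: each average is a homomorphism on $\mathcal T$.* Let $\mu$ be a $U$-invariant probability measure. Since $U$ acts trivially on $V$, the map $k_\mu\colon E_U\to V$ is a homomorphism. By (F1) it kills the center of $\Gamma$, so it descends to the image of $\mathcal T'$ in $\mathrm{Aut}(\Gamma)$.

That image has finite index in the image of $\mathcal T$, which is finitely generated, torsion-free and nilpotent. By Theorem 2.1, $k_\mu$ extends uniquely to the latter. We may thus regard $k_\mu$ as an element of the finite-dimensional $G$-module $\mathrm{Hom}(H_1(\mathcal T;\mathbb R),V)$. It is nonzero, since $k_\mu(\mathrm{Ad}\,\gamma)=[\gamma]$.

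*Step 2: each average is a multiple of $\chi$.* The set of all $k_\mu$ is bounded, because each function $D(e,\cdot)$ is bounded. For $f\in E$ and $e\in E_U$, apply (3.1) to both sides of $fe=(fef^{-1})f$. Modulo $N_2$ this gives, at each point $p\in X$,
$$f_*D(e,p)+D(f,ep)=D(f,p)+D(fef^{-1},fp).$$
Integrating against $\mu$ gives $k_{f\mu}(fef^{-1})=f_*k_\mu(e)$.

The set of all $k_\mu$ is therefore invariant under a finite-index subgroup of $G(\mathbb Z)$. A vector with a bounded orbit under a unipotent matrix is fixed by that matrix. The unipotent elements of a finite-index subgroup of $G(\mathbb Z)$ generate a Zariski dense subgroup of $G$. Hence every $k_\mu$ is $G$-equivariant, and so is a nonzero multiple of $\chi$.

*Step 3: this multiple does not lift.* Take $\mu$ ergodic for $U$, and let $K\colon E_U\to N/N_3$ be given by Proposition 3.5. Take $\alpha,\beta,x,y$ from Lemma 5.1. Choose $m>0$ with $\alpha^m,\beta^m\in\mathcal T'$, and choose $e,f\in E_U$ inducing these automorphisms of $\Gamma$.

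The commutator of $e$ and $f$ lies in the center of $\Gamma$, which is contained in $N_3$ by (F1). Hence $K(ef)=K(fe)$, that is,
$$e_*\big(K(f)\big)K(e)=f_*\big(K(e)\big)K(f). \tag{5.1}$$
By Step 2 there are nonzero real numbers $s,t$ with
$$K(e)\in\exp(s\log x)\,W,\qquad K(f)\in\exp(t\log y)\,W .$$
The automorphism $f_*$ fixes $x$ and acts trivially on $W$, so it fixes $K(e)$. Similarly $e_*$ fixes $K(f)$. Thus (5.1) says that $K(e)$ and $K(f)$ commute. Their commutator is the image of $st\,[x]\wedge[y]$ in $W$, which is nonzero by Lemma 5.1. This contradiction proves the theorem. ∎

## 6 Final remarks

The average of Section 3.2 alone cannot prove Main Theorem 4. A suitable multiple of $\chi$ does extend the projection $F\to V$ over $\mathcal T$, so the linear obstruction vanishes. For surfaces this extension is the Chillingworth homomorphism; see [9, 11]. The obstruction first appears modulo $N_3$.

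We have not obtained a necessary and sufficient condition for all nilmanifolds of class at least $3$. Modulo $N_4$, the identity (3.2) acquires a cubic term, and our argument gives no control over it. We therefore do not know whether conditions (a) and (d) of Main Theorem 1 are equivalent in higher class. Free nilpotent groups of ranks $2$ and $3$, which Main Theorem 4 does not cover, are natural test cases.
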